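\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\Prob}{\mathbb{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Fixed points and the diameter of the symmetric group]{Fixed points and the diameter of Cayley graphs of the symmetric group: a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bamberg, Gill, Hayes, Helfgott, Seress and Spiga proved that a generating set of $\Sym(n)$ or $\Alt(n)$ gives a Cayley graph of polynomial diameter if one of its non-identity elements fixes at least $37\%$ of the points. We give a short proof from first principles, with no machine computation. It works with any positive proportion in place of $37\%$.
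\end{abstract}

\maketitle

\section{Introduction}

Let $S$ generate a finite group $G$. The \emph{length} $\ell(g)$ of $g\in G$ is the least number of factors needed to write $g$ as a product of elements of $S\cup S^{-1}$. The largest value of $\ell$ is the \emph{diameter} of the Cayley graph $\Gamma(G,S)$. Much of the work on this quantity is motivated by a conjecture of Babai.

\begin{conj}[\cite{bs92}]\label{conj}
There is an absolute constant $c$ such that $\diam(\Gamma(G,S))\le(\log|G|)^c$ whenever $S$ generates a non-abelian finite simple group $G$.
\end{conj}

For groups of Lie type of bounded rank this was established in \cite{bgt,ps}, following Helfgott \cite{helfgott}. For $\Alt(n)$ the conjecture asks for a bound polynomial in $n$, and Helfgott and Seress \cite{hs} obtained a quasipolynomial one. Earlier, Babai, Beals and Seress had found a polynomial bound when the \emph{support} $\supp(g)$ of some generator $g$, that is, the set of points it moves, is small.

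\begin{thm}[\cite{bbs}]\label{t:bbs}
Fix $C<1/3$. If $S$ generates $G=\Sym(n)$ or $\Alt(n)$, and some $g\in S\setminus\{1\}$ has $|\supp(g)|\le Cn$, then $\diam(\Gamma(G,S))=O(n^8)$.
\end{thm}

Bamberg, Gill, Hayes, Helfgott, Seress and Spiga nearly doubled the range of $C$.

\begin{thm}[{\cite[Theorem 1.3]{six}}]\label{t:six}
There is a constant $c$ with the following property. If $S$ generates $G=\Sym(n)$ or $\Alt(n)$, and some $g\in S\setminus\{1\}$ has $|\supp(g)|\le 0.63n$, then $\diam(\Gamma(G,S))=O(n^c)$.
\end{thm}

(The condition $g\neq1$ is left implicit in \cite{six}.) The purpose of this paper is to give a simpler proof of Theorem~\ref{t:six}. It is the case $\varepsilon=0.37$ of the following statement.

\begin{thm}\label{main}
For each fixed $\varepsilon\in(0,1)$ there is a constant $c$ with the following property. If $S$ generates $G=\Sym(n)$ or $\Alt(n)$, and some $g\in S\setminus\{1\}$ fixes at least $\varepsilon n$ points, then $\diam(\Gamma(G,S))=O(n^c)$.
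\end{thm}

The price of the simpler argument is the size of $c$, which is far larger than the value $78$ that the proof in \cite{six} provides. As in \cite{six}, the result carries over to directed Cayley graphs, because the directed diameter is at most a fixed polynomial in $\diam(\Gamma(G,S))$ and $\log|G|$ \cite{babai}.

According to \cite[Theorem A.17]{xr}, Buci\'c, He and Ku\v{c}er\'ak have recently proved a polynomial bound for \emph{every} generating set of $\Alt(n)$. We therefore claim no novelty for the statement of Theorem~\ref{main}. We know their theorem only from that quotation, and have not been able to compare their proof with ours. Our proof assumes none of the results mentioned above.

\subsection{The main ideas}

The proofs in \cite{bbs} and \cite{six} look for a word, in a permutation and a random conjugate of it, that has more fixed points than the permutation itself. To reach $0.63$, the fixed points of such a word are counted in \cite{six} by means of computer-generated tables of labelled trees. Elements of order $2$ and $3$ need tables of their own, and a polynomial of degree $18$ is then iterated numerically.

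We replace all this by increasing the \emph{number} of short words with many fixed points. Suppose that no short word other than $1$ moves at most $n/4$ points, since otherwise the argument of \cite{bbs} applies. Then a short word is determined by its values on any three quarters of the points. Let $X$ be a set of short words, each fixing a positive proportion of the points, and let $m$ be a large constant.

\begin{itemize}
\item[(A)] If $x_1,\dots,x_m$ have many fixed points and are in general position, then $y$ can be recovered from $x_1y,\dots,x_my$ by a vote. Indeed, for most points $v$, the only repeated value among the $v^{x_jy}$ is $v^y$.
\item[(B)] Hence $m$ products determine $m+1$ factors. So multiplying suitable conjugates of elements of $X$ gives at least about $|X|^{1+1/m}$ different elements. These have a smaller, but still positive, proportion of fixed points.
\item[(C)] To restore the proportion, replace each product $h$ by $h^{-1}bh$. Here $b$ is one permutation, chosen in advance, that has many fixed points and has most points in long cycles. This loses only a constant factor, since the same vote recovers $h$ from $h^{-1}bh$.
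\end{itemize}

One round of (B) and (C) multiplies lengths by $17$. After $O(\log n)$ rounds we would have more than $n!$ permutations.

Section~\ref{s:basic} contains two known lemmas, with proofs. Steps (A)--(C) are carried out in Section~\ref{s:machine}. In Section~\ref{s:proof} we construct $b$ and deduce Theorem~\ref{main}, and Section~\ref{s:closing} describes the limits of the method.

\subsection{Attributions}

Lemmas~\ref{l:walk} and~\ref{l:small} are weak forms of the two ingredients of \cite{bbs}. We prove the first by Doeblin's argument for Markov chains, and the commutator estimate in the second goes back to Bochert \cite{bochert}. Lemma~\ref{l:power} plants a cycle of prime length and then takes a power. This device appears in \cite{bs88}, and in \cite{six} with a $7$-cycle. Lemma~\ref{l:product} is the usual first-moment count of short cycles in a sparse random graph. Recovering a value by a vote among random translates is familiar from self-correction \cite{blr}, and bounding a diameter by repeated growth is the strategy of \cite{helfgott}. We do not know of an earlier appearance of the counting argument in Section~\ref{s:machine}.

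\section{Basic notions}\label{s:basic}

\subsection{Permutations}

From now on $G=\langle S\rangle$ is $\Sym(n)$ or $\Alt(n)$, acting on the right on $\Omega=\{1,\dots,n\}$. We write $a^g=g^{-1}ag$, $[a,g]=a^{-1}a^g$ and $\fix(g)=\Omega\setminus\supp(g)$. Implied constants may depend on the parameters described as fixed, all of which will be chosen in terms of $\varepsilon$. We assume throughout that $n$ is large in terms of these parameters. This is enough for Theorem~\ref{main}.

\subsection{Random words}

\begin{lemma}\label{l:walk}
Fix $k\ge1$, and let $N$ be the number of $k$-tuples of distinct points. There is a random element $r$ of $G$, always of length at most $n^{3k}$, such that
$|\Prob(\mathbf u^r=\mathbf v)-1/N|\le e^{-N}$ for all such tuples $\mathbf u,\mathbf v$.
\end{lemma}

\begin{proof}
As $G$ is transitive on the tuples, for each pair $(\mathbf u,\mathbf v)$ we can select an element of length less than $N$ taking $\mathbf u$ to $\mathbf v$. Let $t$ be the element selected for a uniformly random pair. The matrix $P$ with entries $\Prob(\mathbf u^t=\mathbf v)$ is doubly stochastic, and its entries are at least $N^{-2}$. Thus $P=N^{-1}J+(1-N^{-1})Q$, where all entries of $J$ equal $1/N$ and $Q$ is doubly stochastic. Since $JQ=QJ=J^2=J$, we have
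\[
P^i=J+(1-N^{-1})^i(Q^i-J).
\]
Take $r$ to be the product of $N^2$ independent copies of $t$.
\end{proof}

We call $r$ a \emph{$k$-random word}. Consider an event that is decided by successively looking up at most $k$ values of $r$ or $r^{-1}$. It is a disjoint union of events $\mathbf u^r=\mathbf v$. So its probability is the same as for a uniformly random permutation, up to a factor $1+O(ne^{-n})$. We shall calculate such probabilities as if $r$ were uniform; every estimate below has room for this error.

For example, let $k\ge2$ and $U,V\subseteq\Omega$. The first two moments of $|U^r\cap V|$ involve only two values of $r$ at a time. In the uniform case the mean is $|U||V|/n$ and the variance is at most $n$. By Chebyshev's inequality,
\begin{equation}\label{e:cheb}
\Bigl|\,|U^r\cap V|-\frac{|U||V|}{n}\Bigr|\le n^{2/3}\qquad\text{with probability }1-O(n^{-1/3}).
\end{equation}

\subsection{Elements of small support}

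Define
\[
D=\min\{\ell(a)\mid a\in G,\ a\ne1,\ |\supp(a)|\le n/4\}.
\]
The next lemma reduces Theorem~\ref{main} to a polynomial bound on $D$.

\begin{lemma}\label{l:small}
We have $\diam(\Gamma(G,S))\le n^{O(1)}D$.
\end{lemma}

\begin{proof}
Let $a\neq1$ have support $A$ of size $d\le n/4$, and pick $u\in A$ and $w\notin A$. Condition a $3$-random word $r$ on $u^r=u$ and $(u^a)^r=w$. Then $a'=a^r$ takes $u$ to $w$, so it does not preserve $A$, and $[a,a']\ne1$. The mean size of $\Delta=A\cap A^r$ is $1+(d-2)(d-1)/(n-2)$, so we can choose $r$ with $|\Delta|\le1+d^2/n$.

The commutator $[a,a']$ fixes every point $v\notin\Delta\cup\Delta^a\cup\Delta^{a'}$. Indeed, by symmetry we may suppose that $a'$ fixes $v$. Then $a'$ also fixes $v^{a^{-1}}$, which either equals $v$ or lies in $A\setminus\Delta$, and the claim follows. So $[a,a']$ moves at most $3|\Delta|$ points. If $d\ge\sqrt n$, this is at most $3+3d/4\le4d/5$. If $d<\sqrt n$, then $|\Delta|=1$, and the even permutation $[a,a']$ is a $3$-cycle.

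Start with $\ell(a)=D$ and repeatedly replace $a$ by $[a,a']$, which has length at most $4\ell(a)+4n^9$. In $O(\log n)$ steps we reach a $3$-cycle of length at most $n^{O(1)}D$. Its conjugates by elements of length at most $n^3$ include all $3$-cycles. Every element of $G$ is a product of at most $n$ of these and at most one generator.
\end{proof}

\section{The counting machinery}\label{s:machine}

Fix $\beta\in(0,1)$, put $\theta=\beta^2/2$, and fix an integer $m\ge2$ with
\begin{equation}\label{e:m}
m(1-\theta)^{m-1}\le 1/50.
\end{equation}
In this section we suppose that we are given $b\in G$ such that
\begin{equation}\label{e:b}
|\fix(b)|\ge\beta n,\quad\text{and at least $15n/16$ points lie in cycles of $b$ of length at least $m$.}
\end{equation}

\begin{defn}
A tuple $(x_1,\dots,x_m)$ of permutations \emph{recognises} a point $v$ if $v$ occurs more than once in the list $v^{x_1},\dots,v^{x_m}$ and no other point does. The tuple is \emph{good} if it recognises at least $7n/8$ points.
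\end{defn}

\begin{lemma}\label{l:vote}
Let $(x_1,\dots,x_m)$ and $(x'_1,\dots,x'_m)$ be good, and let $y,y'\in G$ satisfy $\ell(y)+\ell(y')<D$. If $x_jy=x'_jy'$ for all $j$, then $y=y'$.
\end{lemma}

\begin{proof}
Suppose that both tuples recognise $v$. The only repeated entry of the list $(v^{x_jy})_j$ is $v^y$, and that of the identical list $(v^{x'_jy'})_j$ is $v^{y'}$. Hence $y'y^{-1}$ moves at most $n/4$ points. Its length is less than $D$, so it is the identity.
\end{proof}

\begin{lemma}\label{l:good}
Let $g_1,\dots,g_m$ be permutations, not necessarily distinct, each fixing at least $\theta n$ points. Let $r$ be a $2m$-random word and put $x_j=b^jg_j^{\,r}b^{-j}$. Then $(x_1,\dots,x_m)$ is good with probability at least $3/5$.
\end{lemma}

\begin{proof}
Let $v$ lie in a cycle of $b$ of length at least $m$, so that the points $v_j=v^{b^j}$, $1\le j\le m$, are distinct. Put $u_j=v_j^{r^{-1}}$ and $w_j=u_j^{g_j}$. Then $v^{x_j}=w_j^{rb^{-j}}$, and this equals $v$ exactly when $w_j=u_j$.

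First look up $(u_1,\dots,u_m)$, which is a uniformly random tuple of distinct points. The probability that $w_j=u_j$ for fewer than two indices $j$ is at most $m(1-\theta)^{m-1}+O(1/n)$. With probability $1-O(1/n)$ the sets $\{u_j,w_j\}$ are pairwise disjoint. In that case, look up $w_j^r$ for those $j$ with $w_j\ne u_j$. These are uniformly random distinct points outside $\{v_1,\dots,v_m\}$, so two of the corresponding points $v^{x_j}$ coincide with probability $O(1/n)$.

By \eqref{e:m}, then, $v$ is unrecognised with probability at most $1/40$. By Markov's inequality, with probability at least $3/5$ at most $n/16$ such points $v$ are unrecognised. By \eqref{e:b} there are at most $n/16$ other points.
\end{proof}

We come to the main estimate. Put $R=\max\{n^{6m},\,m\ell(b)\}$, which bounds the lengths of $b,\dots,b^m$ and of a $2m$-random word, and let
\[
X(L)=\{g\in G\mid \ell(g)\le L,\ |\fix(g)|\ge\beta n\}.
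\]

\begin{thm}\label{t:growth}
If $R\le L<D/16$, then $|X(17L)|\ge\frac14|X(L)|^{1+1/m}$.
\end{thm}

\begin{proof}
Write $X=X(L)$ and $Y=\{g\in G\mid\ell(g)\le6L,\ |\fix(g)|\ge\theta n\}$. It suffices to show that
\[
|Y|^m\ge\tfrac12|X|^{m+1}\qquad\text{and}\qquad|X(17L)|\ge\tfrac12|Y|.
\]

For the first inequality, take $(g_1,\dots,g_m,y)\in X^{m+1}$, and define $r$ and $x_1,\dots,x_m$ as in Lemma~\ref{l:good}. Then $\ell(x_jy)\le2L+4R\le6L$. Apply \eqref{e:cheb} with $U=\fix(g_j)$ and $V=\fix(y)^{b^j}$: with probability $1-o(1)$, each $x_j$ shares at least $\beta^2n-n^{2/3}\ge\theta n$ fixed points with $y$. So, with probability at least $1/2$, the tuple $(x_1,\dots,x_m)$ is good and every $x_jy$ lies in $Y$. By averaging, we can fix one value of $r$ for which this holds on at least half of $X^{m+1}$. On that subset the map
\[
(g_1,\dots,g_m,y)\longmapsto(x_1y,\dots,x_my)\in Y^m
\]
is injective. Indeed, the image determines $y$ by Lemma~\ref{l:vote}, hence each $x_j$, and hence each $g_j$.

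For the second inequality, take $g\in Y$ and a new $2m$-random word $r$. Put $h=g^r$ and $x_j=b^jh^{-1}b^{-j}$. By Lemma~\ref{l:good} with $g_1=\dots=g_m=g^{-1}$, and averaging, we can fix $r$ so that $(x_1,\dots,x_m)$ is good for at least half of the elements $g\in Y$. We have $\ell(h)\le8L<D/2$ and $b^h\in X(17L)$. Moreover
\[
x_jh=b^j(b^h)^{-j}\qquad(1\le j\le m),
\]
so $b^h$ determines all the products $x_jh$. By Lemma~\ref{l:vote}, the map $g\mapsto b^h$ is injective on those $g$ whose tuple is good.
\end{proof}

\begin{cor}\label{c:D}
If $b$ satisfies \eqref{e:b}, then $D\le n^{O(1)}\ell(b)$.
\end{cor}

\begin{proof}
Put $L_i=3R\cdot17^i$ and $f_i=4^{-m}|X(L_i)|$. Since $b\neq1$ and $G$ is $2$-transitive, the conjugates of $b$ by elements of length at most $n^2$ take a given point to every other point. Hence $|X(L_0)|\ge n-1$, and $f_0\ge2$. Theorem~\ref{t:growth} says that $f_{i+1}\ge f_i^{1+1/m}$ whenever $16L_i<D$.

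Let $t=\lceil2m\log_2n\rceil$, so that $(1+1/m)^t\ge n^2$. If $16L_t<D$, then $f_t\ge2^{n^2}>n!$, which is impossible. Therefore $D\le16L_t\le n^{O(1)}\ell(b)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

It remains to find an element of polynomial length that satisfies \eqref{e:b}. The first lemma removes the short non-trivial cycles of a permutation, and the second thins out its fixed points.

\begin{lemma}\label{l:power}
Fix a prime $q$. Suppose that $g\in S$ fixes at least $\varepsilon n$ points and moves more than $n/4$. Then there is $a\in G\setminus\{1\}$ with $\ell(a)\le n^{O(1)}$ and $|\fix(a)|\ge\varepsilon^2n$, all of whose non-trivial cycles have length at least $q$.
\end{lemma}

\begin{proof}
Choose $u_1,\dots,u_q$ greedily so that the $2q$ points $u_1,u_1^g,\dots,u_q,u_q^g$ are distinct. Condition a $(2q+1)$-random word $r$ on permuting these points cyclically in this order. Then $g^r$ takes $u_i^g$ to $u_{i+1}$, with indices modulo $q$, so $(u_1,\dots,u_q)$ is a cycle of $gg^r$. For $F=\fix(g)$, the mean of $|F\cap F^r|$ is $|F|^2/(n-2q)$. So we can choose $r$ such that $gg^r$ also fixes at least $\varepsilon^2n$ points.

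Let $M=\prod_{p<q}p^{\lfloor\log_pn\rfloor}\le n^q$, where $p$ runs over primes, and put $a=(gg^r)^M$. No cycle length of $a$ has a prime factor less than $q$, and $a\neq1$ because $q$ does not divide $M$.
\end{proof}

\begin{lemma}\label{l:product}
Fix $m\ge2$. Suppose that $a\in G$ has exactly $\rho n$ fixed points and that its other cycles have length greater than $10m$. Then there is $b\in G$ with $\ell(b)\le10\ell(a)+n^{O(1)}$ that has at least $\rho^{10}n-O(n^{2/3})$ fixed points, and at most $\rho^{10}n+O(n^{2/3})$ points in cycles of length less than $m$, fixed points included.
\end{lemma}

\begin{proof}
Let $r_1,\dots,r_{10}$ be independent $10m$-random words, and put $a_i=a^{r_i}$ and $b=a_1\cdots a_{10}$. By repeated use of \eqref{e:cheb}, the set $\Phi$ of points fixed by every $a_i$ has size $\rho^{10}n+O(n^{2/3})$ with probability $1-o(1)$.

Draw an arc of colour $i$ from $v$ to $v^{a_i}$ whenever $a_i$ moves $v$. If $v\notin\Phi$ lies in a cycle of $b$ of length less than $m$, then $v$ lies on a non-empty closed directed walk with at most $10m$ arcs. Hence it lies on a directed cycle with at most $10m$ arcs. By Markov's inequality, it suffices to show that the expected number of such directed cycles is $O(1)$.

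By hypothesis none of them is monochromatic. So each splits into $t\ge2$ maximal monochromatic paths, with distinct initial points $v_1,\dots,v_t$; put $v_{t+1}=v_1$. There are $O(1)$ choices for $t$ and for the colours and lengths of the paths, and then at most $n^t$ choices for the points $v_j$. If the $j$th path has colour $i$ and length $e$, then
\[
v_{j+1}^{\,r_i^{-1}}=\bigl(v_j^{\,r_i^{-1}}\bigr)^{a^e}.
\]
Paths of the same colour have no endpoint in common. So each of these $t$ equations involves two new values of some $r_i^{-1}$, and holds with probability $O(1/n)$ given the earlier equations. They all hold with probability $O(n^{-t})$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{l:small} it is enough to show that $D\le n^{O(1)}$. Put $\beta=\varepsilon^{20}/2$, choose $m$ as in \eqref{e:m}, and choose a prime $q>10m$.

If $g$ moves at most $n/4$ points, then $D=1$. Otherwise let $a$ be the element given by Lemma~\ref{l:power}. If $a$ moves at most $n/4$ points, then $D\le\ell(a)\le n^{O(1)}$. Otherwise $a$ has $\rho n$ fixed points with $\varepsilon^2\le\rho<3/4$, so that
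\[
2\beta\le\rho^{10}<(3/4)^{10}<1/16.
\]
Lemma~\ref{l:product} now gives an element $b$ of length at most $n^{O(1)}$ satisfying \eqref{e:b}, and Corollary~\ref{c:D} completes the proof.
\end{proof}

\section{Improving Theorem~\ref{main}}\label{s:closing}

If we take $q\le20m$, then every exponent in the proof is at most an absolute constant times $m$. This gives $c=O(\varepsilon^{-40}\log(2/\varepsilon))$. We chose the parameters to keep the argument short, and for $\varepsilon\ge0.37$ the method of \cite{six} gives a much better exponent.

Some dependence on $\varepsilon$ is built into our method. A vote needs at least about $1/\theta$ voters, and with $m$ voters a round multiplies $\log|X(L)|$ only by about $1+1/m$. In particular, the argument as it stands gives no polynomial bound when the proportion of fixed points tends to zero, so it does not prove Conjecture~\ref{conj} for the alternating groups.

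\end{document}
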